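\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\w}{\mathbf w}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\title{Quantitative unique continuation for waves up to the maximal domain, without blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filippas and Oksanen bounded the constant in the logarithmic unique continuation estimate for waves by $\delta^{-N/\delta^4}$, where $\delta$ measures the distance to the maximal domain, and deduced $\log\log$ stability in that domain. We prove that the constant stays bounded, so that the optimal logarithmic estimate holds in the whole maximal domain. For smooth potentials we prove the same on every complete Riemannian manifold, for every observation time and every bounded observation set with an interior ball condition. For bounded potentials in this generality we lose at most a $\log\log$ factor. The proof combines a transmutation in time with an energy identity for a null vector field.
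\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$, and let
\[
P=\p_t^2-\Delta_g+q(x),\qquad q\in L^\infty(M;\mathbb C).
\]
For a nonempty bounded open set $\omega\subset M$ and $\tau\in\R$ we write $d(x)=\dist(x,\omega)$ and
\[
M_\tau=\{d<\tau\},\qquad \C_\tau=(-\tau,\tau)\times\omega,\qquad \D_\tau=\{(t,x): |t|+d(x)<\tau\}.
\]
We fix $T>0$ and call $\C=\C_T$ the cylinder and $\D=\D_T$ the diamond. A solution of $Pu=0$ that vanishes in $\C$ vanishes in $\D$. This is a theorem of Tataru~\cite{Tat}, preceded by results of Robbiano~\cite{Rob91} and H\"ormander~\cite{Hor92} in smaller sets. Finite speed of propagation shows that $\D$ is maximal.

Quantitative versions of this theorem bound $u$ in terms of
\[
L(u)=\log\Big(1+\frac{\|u\|_{H^1(\D)}}{\|u\|_{H^1(\C)}+\|Pu\|_{L^2(\D)}}\Big).
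\]
Logarithmic estimates go back to John~\cite{John}. For analytic metrics Lebeau~\cite{Leb} obtained the rate $1/L$ and showed that it is optimal. Without analyticity, Robbiano~\cite{Rob95} obtained $L^{-1/2}$ for large times, Bosi, Kurylev and Lassas~\cite{BKL} obtained $L^{-\theta}$ for all $\theta<1$, and Laurent and L\'eautaud~\cite{LL} reached $1/L$. All these results require a positive margin between the set where $u$ is estimated and the boundary of $\D$. The Boundary Control method needs this margin to tend to zero. The known bounds for the constants then grow exponentially, which produces a second logarithm in the stability estimates of~\cite{BILL,FO2}.

The work closest to ours is that of Filippas and Oksanen~\cite{FO}. They take
\begin{equation}\label{flat}
M=\R^n,\qquad \omega=B(0,R),\qquad T=R/2,
\end{equation}
and $\D^\delta=\{(t,x)\in\D:(3R/2-|x|)^2-t^2>2\delta^2\}$. Their Theorems 1.1 and 1.2 state that
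\begin{gather}
\|u\|_{L^2(\D^\delta)}\le \mathfrak C(\delta)\frac{\|u\|_{H^1(\D)}}{L(u)},\qquad \mathfrak C(\delta)=\delta^{-N/\delta^4},\label{FO1}\\
\|u\|_{L^2(\D)}\le\frac{C\|u\|_{H^1(\D)}}{(\log L(u)+1)^{4/15}}.\label{FO2}
\end{gather}
They expect $\mathfrak C(\delta)$ to blow up as $\delta\to0$, and ask whether the double logarithm in~\eqref{FO2} is optimal. We know of no later improvement of these bounds.

\subsection{Main results and comments}

Our first result shows that there is no blowup, and that the double logarithm is not optimal.

\begin{thm}[Optimal stability in the whole diamond]\label{thm1}
In the geometry~\eqref{flat}, let $R\in[1/r_0,r_0]$ and $\|q\|_{L^\infty}\le Q$. There is $C=C(n,r_0,Q)$ such that every $u\in H^1(\D)$ with $Pu\in L^2(\D)$ satisfies
\begin{equation}\label{main}
\|u\|_{L^2(\D)}\le C\,\frac{\|u\|_{H^1(\D)}}{L(u)}.
\end{equation}
\end{thm}

If $L(u)=\infty$, the right-hand side is read as zero. The rate cannot be improved, even away from $\p\D$.

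\begin{prop}\label{sharp}
In the geometry~\eqref{flat} with $q=0$, there are $c>0$ and solutions $u_k$ of $Pu_k=0$ with $L(u_k)\to\infty$ and $\|u_k\|_{L^2(\D^\delta)}\ge c\|u_k\|_{H^1(\D)}/L(u_k)$ for all $\delta<R/7$.
\end{prop}

Hence the best constant in~\eqref{FO1} stays between two positive numbers as $\delta\to0$.

Theorem~\ref{thm1} does not depend on the special geometry. We say that $\omega$ satisfies the \emph{interior ball condition} if there is $\rho>0$ such that each $x'\in\p\omega$ is at distance $2\rho$ from a point $z_0$ with $B(z_0,2\rho)\subset\omega$. Smooth domains satisfy it.

\begin{thm}[General geometry]\label{thm2}
Let $\omega$ satisfy the interior ball condition and let $T>0$ be arbitrary. There is $C>0$ such that every $u\in H^1(\D)$ with $Pu\in L^2(\D)$ satisfies
\begin{equation}\label{mainlog}
\|u\|_{L^2(\D)}\le C\,\frac{\log(2+L(u))}{L(u)}\,\|u\|_{H^1(\D)}.
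\end{equation}
The optimal estimate~\eqref{main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega$ is a smooth domain, and no outward normal geodesic of length $T$ from $\p\omega$ contains a focal point of $\p\omega$;
\item[(b)] $q\in C^\infty(M)$.
\end{enumerate}
\end{thm}

The constant depends on $q$ through $\|q\|_{L^\infty}$, and in case (b) also through finitely many derivatives. Case (b) allows cut points and caustics. Both theorems come from an estimate on a single time slice.

\begin{thm}[Stability at the critical time]\label{thm3}
Let $\omega$ satisfy the interior ball condition. Put $\varpi(\lambda)=1$ in cases (a) and (b), and $\varpi(\lambda)=\log\lambda$ otherwise. There are $C,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$,
\[
\|u(0)\|_{L^2(M_T)}\le e^{C\lambda}\big(\|u\|_{H^1(\C)}+\|Pu\|_{L^2(\D)}\big)+\frac{C\varpi(\lambda)}{\lambda}\|u(0)\|_{H^1(M_T)}
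\]
for all $u\in C^0([-T,T];H^1_{\rm loc}(M))\cap C^1([-T,T];L^2_{\rm loc}(M))$ with $Pu\in L^2(\D)$.
\end{thm}

If $M$ is compact and $T=\max d>0$, then $M_T$ has full measure. So the bound for $u(0)$ in~\cite[Theorem 1.1]{LL}, proved there for $T>\max d$, holds at the critical time in cases (a) and (b), with $H^1(\C)$ as the observation norm.

Unlike~\cite{LL}, we do not treat manifolds with boundary, first order terms, or arbitrary open sets $\omega$. We also do not know whether the factor $\log(2+L)$ in~\eqref{mainlog} is needed when $q$ is only bounded and focal points are present.

\subsection{Idea of the proof and plan of the paper}

Transforming the time variable is the central idea of~\cite{Rob91,Tat}. The transforms used there are Gaussian, so they do not respect the diamond, and in~\cite{FO} this forces about $\delta^{-4}$ iterations. We use instead a transmutation operator from Sturm--Liouville theory~\cite{Mar}. It produces a function $v(s,x)$ that depends only on $u(t,x)$ for $|t|\le s$, satisfies $v(0)=u(0)$, and solves the wave equation with an added large negative mass $-m(s)\approx-\lambda^2$. The observation increases by a factor $e^{C\lambda}$, and the diamond is preserved exactly.

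We then multiply the equation for $v$ by the derivative of $v$ along the null generators of $\p\D$. Null multipliers are a standard tool for wave decay, see for instance~\cite{DR}. The flux through $\p\D$ has a good sign, and the flux through $\{s=0\}$ is $\int(|\nabla u(0)|^2-\lambda^2|u(0)|^2)$. The growth of $m$ absorbs the remaining terms. In case (a) this gives the result in one step, as shown in Section~\ref{sec2}.

In Section~\ref{sec3} we pass focal points by using distance functions from interior balls as barriers, in the spirit of Calabi~\cite{Cal}. A number of iterations independent of $\lambda$ gives a polynomial bound for $v$, which suffices for~\eqref{mainlog}. In Section~\ref{sec4} we remove the logarithmic loss for smooth $q$ by a positive commutator argument of the type introduced in~\cite{Hor71}. The theorems are deduced in Section~\ref{sec5}, and Appendix~\ref{app} lists the standard facts that we use.

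\section{The global energy estimate}\label{sec2}

Throughout, $0<\tau\le T$ and $\lambda\ge\lambda_0\ge3$, with $\lambda_0$ large. Constants may change from line to line, but never depend on $u$, $\tau$ or $\lambda$.

\subsection{A transmutation}

Let $\alpha\ge1$ be a constant, to be fixed by the geometry, and put
\[
m(s)=\lambda^2e^{2\alpha s},\qquad 0\le s\le T.
\]
The next lemma is classical~\cite{Mar}. We include the proof because we need the sign and the size of the kernel.

\begin{lem}\label{trans}
There is a smooth function $k\ge0$ on $\{|t|\le s\le T\}$, with $k+|\p_sk|\le e^{C\lambda}$, such that
\[
\T\phi(s)=\tfrac12\big(\phi(s)+\phi(-s)\big)+\int_{-s}^sk(s,t)\phi(t)\,dt
\]
satisfies
\[
(\T\phi)''-m\T\phi=\T(\phi''),\qquad \T\phi(0)=\phi(0),\qquad(\T\phi)'(0)=0.
\]
In particular $\T1(s)\ge\cosh(\lambda s)$.
\end{lem}

\begin{proof}
Write $s=a+b$, $t=a-b$ with $a,b\ge0$, and solve
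\[
k(a,b)=\frac14\int_0^am+\frac14\int_0^bm+\int_0^a\!\!\int_0^bm(a'+b')k(a',b')\,db'da'
\]
by iteration. The $j$-th term of the series is nonnegative and at most $Tm(T)(m(T)ab)^j/(j!)^2$. Hence $0\le k\le e^{C\lambda}$. Differentiating the equation gives smoothness and the bound for $\p_sk$. In the variables $(s,t)$ we have $k_{ss}-k_{tt}=mk$ and $k(s,\pm s)=\frac14\int_0^sm$. Differentiating $\T\phi$ twice, and integrating by parts twice in $\T(\phi'')$, we find
\[
(\T\phi)''-\T(\phi'')=2\sum_\pm\phi(\pm s)\frac{d}{ds}k(s,\pm s)+\int_{-s}^s(k_{ss}-k_{tt})\phi\,dt=m\T\phi.
\]
The initial conditions follow from $k(0,0)=0$. Finally $W=\T1$ solves $W''=mW$, $W(0)=1$, $W'(0)=0$, and $m\ge\lambda^2$.
\end{proof}

We call $u$ \emph{regular} if $\p_t^ju\in H^2$ near $\overline{\D_\tau}$ for all $j\ge0$, and we set
\[
\N=\|u\|_{H^1(\C_\tau)}+\sup_{|t|\le\tau}\|u(t)\|_{L^2(\omega)}+\|Pu\|_{L^2(\D_\tau)}.
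\]
The goal of Sections~\ref{sec2}--\ref{sec4} is the estimate
\begin{equation}\label{slice}
\|u(0)\|_{L^2(M_\tau)}\le e^{C\lambda}\N+\frac{C\varpi(\lambda)}{\lambda}\|u(0)\|_{H^1(M_\tau)}
\end{equation}
for regular $u$. Taking the even part in $t$ preserves $u(0)$ and does not increase $\N$, so we assume that $u$ is even.

Let $\C^+_\tau$ and $\D^+_\tau$ be the parts of $\C_\tau$ and $\D_\tau$ with positive time. Applying $\T$ in the time variable, put $v=\T u$ and $F=\T Pu$. Since $g$ and $q$ do not depend on time,
\begin{equation}\label{eqv}
(\p_s^2-\Delta_g+q-m(s))v=F\ \text{ in }\D_\tau^+,\qquad v(0)=u(0),\qquad\p_sv(0)=0.
\end{equation}
By the bounds for $k$, there is $C_1$ such that
\begin{equation}\label{data}
\|v\|_{H^1(\C^+_\tau)}+\lambda\sup_{0\le s\le\tau}\|v(s)\|_{L^2(\omega)}+\|F\|_{L^2(\D_\tau^+)}\le e^{C_1\lambda}\N.
\end{equation}
We write $\E=\|u(0)\|_{H^1(M_\tau)}+e^{C_1\lambda}\N$.

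\subsection{The null multiplier}

Let $\Sigma$ be a closed manifold of dimension $n-1$ with a smooth positive density $dy$. Let $\Phi:[-\rho/2,T]\times\Sigma\to M$ be smooth, and assume that the curves $r\mapsto\Phi(r,y)$ are unit speed geodesics, orthogonal to $\Phi(\{0\}\times\Sigma)$ and contained in $\omega$ for $r<0$. Then
\begin{equation}\label{dr}
d(\Phi(r,y))\le r_+:=\max(r,0).
\end{equation}
Let $\K$ be a compact set on which $d\Phi$ is invertible. Each point of $M$ has a bounded number of preimages in $\K$. Therefore the $L^2$ and $H^1$ norms of $\phi\circ\Phi$ on a subset of $\K$ are comparable to those of $\phi$ on its image. By the Gauss lemma, $\Phi^*g=dr^2+g_r$ on $\K$, with volume element $J\,dr\,dy$. We require of $\alpha$ that
\begin{equation}\label{alpha}
\p_rg_r\le\alpha g_r\quad\text{on }\K.
\end{equation}

Let $\chi(r,y)$ be smooth, supported in $\K$, and zero near $r=-\rho/2$. For $0<\sigma\le\tau$ put
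\[
\Omega_\sigma=\{(s,r):-\rho/2<r<\sigma,\ 0<s<\sigma-r_+\}.
\]
By~\eqref{dr}, the function $w=\chi J^{1/2}\,v\circ\Phi$ is defined on $\Omega_\sigma\times\Sigma$. Conjugation by $J^{1/2}$ turns~\eqref{eqv} into
\begin{equation}\label{eqw}
w_{rr}-w_{ss}=(A-m)w+Vw-G,\qquad w_s|_{s=0}=0.
\end{equation}
Here $A=A(r)$ is the operator on $L^2(\Sigma,dy)$ with quadratic form $\mathfrak a(w)=\int_\Sigma|\nabla_yw|_{g_r}^2dy$, and $V$ is the sum of $q\circ\Phi$ and a smooth function. The source $G$ is the sum of $\chi J^{1/2}F\circ\Phi$ and a first order expression in $v\circ\Phi$ supported in $\supp\nabla\chi$.

\begin{prop}\label{energy}
For $\lambda\ge2\|V\|_{L^\infty(\K)}$ we have
\[
\lambda\|w|_{s=0}\|_{L^2}+\lambda\|w\|_{L^2(\Omega_\sigma\times\Sigma)}\le C\big(\|\nabla w|_{s=0}\|_{L^2}+\lambda\|w|_{s=\sigma}\|_{L^2(r<0)}+\|G\|_{L^2(\Omega_\sigma\times\Sigma)}\big).
\]
\end{prop}

\begin{proof}
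In this proof, norms and inner products are those of $L^2(\Sigma)$. Put
\[
D=\p_r-\p_s,\qquad\underline D=\p_r+\p_s,\qquad\mu=e^{-\alpha s},\qquad X=\mathfrak a(w)-m\|w\|^2,
\]
and let $\mathfrak a'$ be the form obtained by differentiating the coefficients of $\mathfrak a$ in $r$. The left-hand side of~\eqref{eqw} is $\underline DDw$, and
\[
2\Re\langle(A-m)w,Dw\rangle=DX-\mathfrak a'(w)-m'\|w\|^2.
\]
Pair~\eqref{eqw} with $2\mu Dw$, and use $D\mu=\alpha\mu$, $\underline D\mu=-\alpha\mu$ and $m'=2\alpha m$. This gives
\begin{multline}\label{identity}
\underline D(\mu\|Dw\|^2)-D(\mu X)+\mu\big(\alpha\|Dw\|^2+\alpha m\|w\|^2+\alpha\mathfrak a(w)+\mathfrak a'(w)\big)\\
=2\mu\Re\langle Vw-G,Dw\rangle.
\end{multline}
By~\eqref{alpha} we have $\alpha\mathfrak a(w)+\mathfrak a'(w)\ge0$. The right-hand side is at most $\mu(\|Dw\|^2+\frac m2\|w\|^2+2\|G\|^2)$. Hence
\[
\p_r\big(\mu(\|Dw\|^2-X)\big)+\p_s\big(\mu(\|Dw\|^2+X)\big)+\tfrac12\mu m\|w\|^2\le2\mu\|G\|^2.
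\]
We integrate over $\Omega_\sigma$, which is justified because $w\in H^2$. There is no flux through $r=-\rho/2$. On the other three sides, the outward flux per unit of $r$ is
\[
\begin{array}{ll}
2\mu\|Dw\|^2\ge0&\text{on }s+r=\sigma,\\[2pt]
\mu(\|Dw\|^2+X)\ge-C\lambda^2\|w\|^2&\text{on }s=\sigma,\ r<0,\\[2pt]
\lambda^2\|w\|^2-\|w_r\|^2-\mathfrak a(w)&\text{on }s=0.
\end{array}
\]
Since $\mu m\ge\lambda^2$, the estimate follows.
\end{proof}

\subsection{The slice estimate without focal points}\label{casea}

Assume (a). Take $\Sigma=\p\omega$, let $\Phi$ be the normal exponential map, take $\rho$ small, and let $\K=[-\rho/2,T]\times\Sigma$. Choose $\chi=\chi(r)$ equal to $1$ for $r\ge-\rho/4$. Then $\Phi$ maps $\supp\nabla\chi$ into $\omega$. By~\eqref{data}, the right-hand side in Proposition~\ref{energy}, with $\sigma=\tau$, is at most $C\E$. Since $M_\tau\setminus\omega\subset\Phi([0,\tau)\times\Sigma)$, we obtain
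\[
\lambda\|u(0)\|_{L^2(M_\tau\setminus\omega)}\le C\E.
\]
Also $\|u(0)\|_{L^2(\omega)}\le\N$. This proves~\eqref{slice} with $\varpi=1$.

In the geometry~\eqref{flat} we can take $\Sigma=S^{n-1}$, $\Phi(r,y)=(R+r)y$, $\rho=R$ and $\alpha=4r_0$. Then $V=q\circ\Phi+\frac{(n-1)(n-3)}{4(R+r)^2}$, and all constants depend only on $n,r_0,Q$. The reader interested only in Theorem~\ref{thm1} can now go to Section~\ref{sec5}.

\section{Iteration and global estimates}\label{sec3}

We now assume only the interior ball condition. It persists when $\rho$ is decreased, so we may assume that $2\rho$ is less than the injectivity radius at every point of $\overline\omega$. We write $h=1/\lambda$.

\subsection{Barriers}

The set $Z=\{z:B(z,\rho)\subset\omega\}$ is compact. For $z\in Z$, a unit vector $y\in T_zM$ and $r\in[-\rho/2,T]$, put
\[
\Phi_z(r,y)=\exp_z((\rho+r)y),\qquad e_z(r,y)=r_+-d(\Phi_z(r,y))\ge0.
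\]

\begin{lem}\label{geom}
(i) For each $x\in M_T\setminus\omega$ there are $z\in Z$ and $y_*$ such that $x=\Phi_z(d(x),y_*)$, $\dist(x,z)=\rho+d(x)$, and $e_z(r,y_*)=0$ for $r\le d(x)$.

(ii) There is $\beta>0$ such that $d\Phi_z$ is invertible on $\K_z=\{e_z\le2\beta\}$ for every $z\in Z$.
\end{lem}

\begin{proof}
If $B(z,\varrho)\subset\omega$ and $x\notin\omega$, then
\begin{equation}\label{tri}
\dist(x,z)\ge\varrho+d(x).
\end{equation}
Let $x'\in\p\omega$ be a nearest point to $x$, and let $z_0$ be given by the interior ball condition at $x'$. Follow a minimizing geodesic from $z_0$ to $x'$, and then any minimizing geodesic from $x'$ to $x$. This path has length $2\rho+d(x)$, so by~\eqref{tri} it is a minimizing geodesic. Its point $z$ at distance $\rho$ from $z_0$ proves (i).

For (ii), it suffices by compactness to treat the points where $e_z(r,y)=0$. If $r\le0$, we are within the injectivity radius. If $r>0$, then $x'=\Phi_z(0,y)$ is a nearest point of $\overline\omega$ to $x=\Phi_z(r,y)$. By the previous paragraph, the geodesic $\Phi_z(\cdot,y)$ extends backwards to a minimizing geodesic from $z_0$ to $x$, which has $z$ as an interior point. So $x$ is not conjugate to $z$ along it.
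\end{proof}

By compactness, the bounds on $\Phi_z$, $g_r^{\pm1}$, $J^{\pm1}$ and their derivatives on $\K_z$ are uniform in $z$. We fix $\alpha$ so that~\eqref{alpha} holds on every $\K_z$. The functions $e_z$ are uniformly Lipschitz. Hence there are cutoffs $\chi_z$ with uniformly bounded derivatives, supported in $\K_z$, zero near $r=-\rho/2$, and equal to $1$ on $\{r\ge-\rho/4,\ e_z\le\beta\}$.

\subsection{A polynomial bound}

Put $\M(\sigma)=0$ for $\sigma\le0$, and for $0<\sigma\le\tau$ define the nondecreasing function
\[
\M(\sigma)=\sup_{0\le s<\sigma}\big(\|v(s)\|_{H^1(M_{\sigma-s})}+\|\p_sv(s)\|_{L^2(M_{\sigma-s})}\big).
\]

\begin{prop}\label{poly}
There are $C,N>0$ such that $\M(\tau-h)\le C\lambda^N\E$.
\end{prop}

\begin{proof}
Let $0<\sigma\le\tau$ and $h\le\beta/2$. On $\Omega_\sigma\times\Sigma$ we have $s+d(\Phi_z)<\sigma-e_z$. So the part of this set where $\nabla\chi_z\ne0$ is mapped into $\C_\tau^+\cup\D^+_{\sigma-\beta}$. Proposition~\ref{energy} and~\eqref{data} give, uniformly in $z$,
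\begin{equation}\label{onecone}
\|\chi_z\,v\circ\Phi_z\|_{L^2(\Omega_\sigma\times\Sigma)}\le C\big(\E+\M(\sigma-\beta)\big).
\end{equation}

Choose at most $Ch^{-n}$ points $z_i\in Z$ such that every point of $Z$ is within distance $h$ of one of them. Let $(s,x)\in\D^+_{\sigma-h}$ with $x\notin\omega$. By Lemma~\ref{geom}(i) and~\eqref{tri}, for some $i$ the number $r=\dist(x,z_i)-\rho$ lies in $[d(x),d(x)+h]$. Thus $x=\Phi_{z_i}(r,y)$ for some $y$, with $(s,r)\in\Omega_\sigma$ and $\chi_{z_i}(r,y)=1$. Summing the squares of~\eqref{onecone}, and using~\eqref{data} for $x\in\omega$, we get
\[
\|v\|_{L^2(\D^+_{\sigma-h})}\le C\lambda^{n/2}\big(\E+\M(\sigma-\beta)\big).
\]
Now apply Lemma~\ref{std} to~\eqref{eqv}, with $F+mv$ as the source. Since $\sigma-\beta\le\sigma-\beta/2-h$, this gives
\[
\M(\sigma-h)\le C\lambda^{2+n/2}\big(\E+\M(\sigma-\beta/2-h)\big).
\]
We start from $\sigma=\tau$ and iterate at most $2T/\beta+1$ times.
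\end{proof}

\subsection{Averages near the edge}\label{averages}

For each $x\in M_\tau\setminus\omega$ fix $z$ and $y_*$ as in Lemma~\ref{geom}(i), and put $r_*=d(x)$. We use normal coordinates $y\in\R^{n-1}$ on the unit sphere, centered at $y_*$, and take $dy$ to be Lebesgue measure. By Lemma~\ref{geom} and compactness there is $\ve_0\in(0,\rho/2]$, independent of $x$, with two properties. The tube $\{-\rho/2\le r\le r_*,\ |y|\le\ve_0\}$ lies in $\K_z$, and $\Phi_z$ is uniformly bi-Lipschitz on the part of it where $r\ge r_*-\ve_0$. By~\eqref{dr}, the image of the tube lies in $M_\tau$.

Fix $\chi_0\in C_0^\infty(\{|y|<\ve_0\})$ equal to $1$ for $|y|\le\ve_0/2$, and write
\[
\tilde\phi=\chi_0(y)J^{1/2}\,\phi\circ\Phi_z.
\]
Let $\kappa_1\in C_0^\infty((-4,-3))$ and let $\kappa_2$ be a Schwartz function on $\R^{n-1}$, both real and of integral $1$. Put $\kappa(\xi)=\kappa_1(\xi_1)\kappa_2(\xi')$, and for $0<\delta\le\ve_0/4$ define
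\[
\langle\phi\rangle_{x,\delta}=\int\kappa(\xi)\,\tilde\phi(r_*+\delta\xi_1,\delta\xi')\,d\xi.
\]

\begin{lem}\label{poincare}
For $\phi\in H^1(M_\tau)$ we have
\begin{align}
\|\phi\|_{L^2(M_\tau\setminus\omega)}&\le C\sup_x|\langle\phi\rangle_{x,\delta}|+C\delta\|\phi\|_{H^1(M_\tau)},\label{P1}\\
\|\phi\|_{L^2(M_\tau)}&\le C\|\phi\|_{L^2(\omega\cup M_{\tau-3\delta})}+C\delta\|\phi\|_{H^1(M_\tau)}.\label{P2}
\end{align}
\end{lem}

\begin{proof}
Let $x$ be a Lebesgue point of $\phi$ and let $p=(r_*,0)$. Then
\[
\langle\phi\rangle_{x,\delta}-\tilde\phi(p)=\int_0^\delta\!\!\int\kappa(\xi)\,\xi\cdot\nabla\tilde\phi(p+\theta\xi)\,d\xi\,d\theta.
\]
We substitute $\zeta=\theta\xi$ and use $|\kappa(\xi)|\le C(1+|\xi|)^{-n-2}$, which gives
\[
\int_0^\delta|\kappa(\zeta/\theta)|\,|\zeta|\,\theta^{-n-1}d\theta\le C|\zeta|^{1-n}(1+|\zeta|/\delta)^{-2}.
\]
Writing $\varrho=\dist(x,x')$, we obtain
\[
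|\phi(x)|\le C|\langle\phi\rangle_{x,\delta}|+C\int_{M_\tau}\varrho^{1-n}(1+\varrho/\delta)^{-2}\big(|\phi|+|\nabla\phi|\big)(x')\,dx'.
\]
By Schur's test this integral operator has norm at most $C\delta$ on $L^2(M_\tau)$, which proves~\eqref{P1}. The average only involves points with $r<r_*-3\delta$. So by~\eqref{dr},
\[
|\langle\phi\rangle_{x,\delta}|\le C\int_{\omega\cup M_{\tau-3\delta}}\delta^{-n}(1+\varrho/\delta)^{-n-2}|\phi(x')|\,dx'.
\]
Schur's test now gives~\eqref{P2}.
\end{proof}

\subsection{The slice estimate for bounded potentials}

Let $\delta=(N+1)\lambda^{-1}\log\lambda$, with $N$ from Proposition~\ref{poly}. Suppose first that $\tau>3\delta$. Since $k\ge0$, the quotient $v(\delta,x)/\T1(\delta)$ is the mean of $u(\cdot,x)$ for a probability measure on $[-\delta,\delta]$. Moreover $\T1(\delta)\ge\lambda^{N+1}/2$. Hence, for $x\in M_{\tau-3\delta}$,
\[
|u(0,x)|\le2\lambda^{-N-1}|v(\delta,x)|+\int_{-\delta}^\delta|\p_tu(t,x)|\,dt.
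\]
We bound the first term by Proposition~\ref{poly}. For the second we use Lemma~\ref{std} and $\p_tu(0)=0$. This yields
\[
\|u(0)\|_{L^2(M_{\tau-3\delta})}\le C\delta\,\E,
\]
which is also trivially true if $\tau\le3\delta$. Together with~\eqref{P2}, it proves~\eqref{slice} with $\varpi=\log\lambda$.

\section{The local tangential estimate}\label{sec4}

In this section $q$ is smooth. We show that the low tangential frequencies of $v$ are negligible along each tube of Section~\ref{averages}.

\begin{prop}\label{tang}
If $\widehat{\kappa_2}$ is supported in a sufficiently small ball around the origin, then for all $x\in M_\tau\setminus\omega$,
\[
|\langle u(0)\rangle_{x,h}|\le e^{C\lambda}\N+Ch\|u(0)\|_{H^1(M_\tau)}.
\]
\end{prop}

Combined with~\eqref{P1} for $\delta=h$, this proves~\eqref{slice} with $\varpi=1$ in case (b).

\begin{proof}
The part of the average with $r<0$ only involves $\omega$, and is at most $Ch^{-n/2}\N$. It remains to treat the part with $r\ge0$, so we may assume that $r_*>3h$. All bounds below are uniform in $x$.

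\medskip\noindent\textbf{The system.} Let $w=\tilde v$ and $\w=(w_1,w_2,w_3)=(w_r,w_s,\lambda w)$. By~\eqref{data} we can choose $r_1\in(-h,0)$ with $\|\w|_{r=r_1}\|_{L^2(0<s<\tau)}\le e^{C\lambda}\N$. Put $\ell=\tau-2h$ and
\[
\Omega=\{(s,r):r_1<r<r_*-3h,\ 0<s<\ell-r\}.
\]
On $\Omega$ we have $s+r_+<\tau-h$ and $\ell-r>h$. The function $w$ solves~\eqref{eqw} with $G=\tilde F+G_1$, where $G_1$ is supported in $|y|\ge\ve_0/2$. By~\eqref{data} and Proposition~\ref{poly}, the norms in $L^2(\Omega\times\R^{n-1})$ satisfy
\begin{equation}\label{bounds}
\|\tilde F\|\le e^{C\lambda}\N,\qquad\|\w\|+\|G_1\|\le C\lambda^{N+1}\E.
\end{equation}

Extend the coefficients to all $y\in\R^{n-1}$ with bounded derivatives. Let $\Op$ be the semiclassical Weyl quantization in $y$, and put $a=g_r^{jk}\eta_j\eta_k$. Then $h^2(A+V)=\Op(a)+h^2V_1$, where $V_1$ is a smooth function because $q$ is smooth. With $\bar m=h^2m\in[1,C]$, equation~\eqref{eqw} becomes
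\begin{equation}\label{system}
\p_rw_1=\p_sw_2+\lambda(\Op(a)-\bar m)w_3+hV_1w_3-G,\qquad\p_rw_2=\p_sw_1,\qquad\p_rw_3=\lambda w_1.
\end{equation}

\medskip\noindent\textbf{The cutoffs.} Let $\psi_0=|y|^2+|\eta|^2$. As $a$ is quadratic in $\eta$, there is $K>0$ such that $|\{\psi_0,a\}|\le K\psi_0$ for $\psi_0\le1$. Fix $0<\ve\le\min(1/3,\ve_0^2/5)$ so small that $0\le a\le1/4$ for $\psi_0\le3\ve$. Let $\tilde a$ be the product of $a$ and a cutoff that equals $1$ for $\psi_0\le2\ve$ and $0$ for $\psi_0\ge3\ve$. Then $\tilde A=\Op(\tilde a)$ is self-adjoint, with norm at most $1/2$ for small $h$.

Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\ve/2]$ and supported in $(-\infty,\ve)$. Put
\[
b=\theta\big(e^{K(r+\rho)}\psi_0\big),\qquad B=\Op(b).
\]
By the choice of $K$,
\begin{equation}\label{escape}
|\{b,a\}|\le-\p_rb.
\end{equation}
Let $B^+$ be defined in the same way from a function $\theta^+$ of the same type, with $\theta^+=1$ near $\supp\theta$.

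\medskip\noindent\textbf{The energy in $r$.} Using the norm of $L^2(\R^{n-1}_y)$, define
\[
e=\|Bw_1\|^2+\|Bw_2\|^2+\langle(\bar m-\tilde A)Bw_3,Bw_3\rangle,\qquad E(r)=\int_0^{\ell-r}e\,ds.
\]
Then $e$ is comparable to $\|B\w\|^2$. We differentiate using~\eqref{system} and $B\Op(a)=B\tilde A+O(h^\infty)$. The terms containing $\lambda\bar m$ cancel, and we get
\begin{align*}
\p_re={}&2\p_s\Re\langle Bw_1,Bw_2\rangle+\mathcal Q-\langle(\p_r\tilde A)Bw_3,Bw_3\rangle-2\Re\langle BG,Bw_1\rangle+O(h^\infty)\|\w\|^2,\\
\mathcal Q={}&2\Re\Big(\langle(\p_rB)w_1,Bw_1\rangle+\langle(\p_rB)w_2,Bw_2\rangle+\langle(\bar m-\tilde A)Bw_3,(\p_rB)w_3\rangle\\
&\qquad+\lambda\langle[B,\tilde A]w_3,Bw_1\rangle+h\langle BV_1w_3,Bw_1\rangle\Big).
\end{align*}
By Lemma~\ref{semi}, $\mathcal Q=\langle\Op(S+hS_1)\w,\w\rangle+O(h^\infty)\|\w\|^2$. Here $S$ and $S_1$ are matrix symbols supported in $\supp b$, with uniformly bounded derivatives, and $S$ is the Hermitian matrix of the form
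\[
2b\,\p_rb\,\big(|\zeta_1|^2+|\zeta_2|^2+(\bar m-a)|\zeta_3|^2\big)+2b\,\Re\big(-i\{b,a\}\zeta_3\overline{\zeta_1}\big).
\]
Since $\bar m-a\ge3/4$ on $\supp b$, inequality~\eqref{escape} gives $S\le0$. We may replace $\w$ by $B^+\w$ in $\langle\Op(S+hS_1)\w,\w\rangle$, with an error $O(h^\infty)\|\w\|^2$. The sharp G\aa rding inequality then gives
\[
\mathcal Q\le Ch\|B^+\w\|^2+O(h^\infty)\|\w\|^2.
\]
Also $\|BG_1\|=O(h^\infty)\|G_1\|$, because the supports in $y$ are disjoint.

The boundary terms in $E'(r)$ have a good sign. Indeed $w_2=0$ at $s=0$, and at $s=\ell-r$ we have $2\Re\langle Bw_1,Bw_2\rangle-e\le0$. Therefore
\[
E'\le CE+\int_0^{\ell-r}\Big(Ch\|B^+\w\|^2+C\|\tilde F\|^2+O(h^\infty)\big(\|\w\|^2+\|G_1\|^2\big)\Big)ds.
\]
By Gr\"onwall's lemma, the choice of $r_1$ and~\eqref{bounds}, the norms in $L^2(\Omega\times\R^{n-1})$ satisfy
\[
\|B\w\|\le e^{C\lambda}\N+Ch^{1/2}\|B^+\w\|+O(h^\infty)\E.
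\]
The same inequality applies to $B^+$ and a further cutoff, and so on. After finitely many steps, the last of which uses~\eqref{bounds}, we obtain
\begin{equation}\label{small}
\|B\w\|_{L^2(\Omega\times\R^{n-1})}\le e^{C\lambda}\N+Ch^{n+1}\E.
\end{equation}

\medskip\noindent\textbf{The average.} Suppose that $\widehat{\kappa_2}$ is supported in $\{e^{K(T+\rho)}|\eta|^2<\ve/4\}$, and let $\varphi_h(y)=h^{1-n}\kappa_2(y/h)$. Then $\varphi_h=c_1(y)c_2(hD_y)\varphi_h+O(h^\infty)$ in $L^2$, for cutoffs $c_1,c_2$ such that $b=1$ near the support of $c_1(y)c_2(\eta)$. Hence $\|(1-B)\varphi_h\|_{L^2}=O(h^\infty)$. The function $\gamma(s,r)=\int w\,\varphi_h\,dy$ thus satisfies
\[
|\gamma|+|\p_s\gamma|\le Ch^{(1-n)/2}\|B\w\|_{L^2_y}+O(h^\infty)\|\w\|_{L^2_y}.
\]
Moreover,
\[
\langle u(0)\rangle_{x,h}=\frac1h\int\kappa_1\Big(\frac{r-r_*}h\Big)\gamma(0,r)\,dr,\qquad|\gamma(0,r)|\le\frac1h\int_0^h\big(|\gamma|+|\p_s\gamma|\big)ds.
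\]
For $r\ge0$ the points that occur here lie in $\Omega$. By the Cauchy--Schwarz inequality, \eqref{bounds} and~\eqref{small}, their contribution is at most $Ch^{-n}(e^{C\lambda}\N+h^{n+1}\E)$. The proposition follows from the definition of $\E$.
\end{proof}

\section{Applications}\label{sec5}

We have proved~\eqref{slice} for regular functions in all cases, with constants uniform in $\tau\in(0,T]$.

\begin{proof}[Proof of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}]
Let $u\in H^1(\D)$ with $Pu\in L^2(\D)$, and put $b=\|u\|_{H^1(\C)}+\|Pu\|_{L^2(\D)}$. Let $u^\ve$ be the convolution of $u$ in time with a nonnegative mollifier supported in $(-\ve,\ve)$. It is defined on $\D_{T-\ve}$, and $Pu^\ve=(Pu)^\ve$. By interior elliptic regularity for $\p_t^2+\Delta_g$, it is regular near $\overline{\D_{T-2\ve}}$.

For $|t_0|<T-2\ve$ we apply~\eqref{slice} to $u^\ve(t_0+\cdot)$, with $\tau=T-2\ve-|t_0|$. Young's inequality and the bound $\sup_{|t|<T}\|u(t)\|_{L^2(\omega)}\le C\|u\|_{H^1(\C)}$ give $\N\le Cb$. Hence
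\[
\|u^\ve(t_0)\|_{L^2(M_{T-2\ve-|t_0|})}\le e^{C\lambda}b+\frac{C\varpi(\lambda)}\lambda\|u^\ve(t_0)\|_{H^1(M_{T-2\ve-|t_0|})}.
\]
Taking $t_0=0$ and $\ve\to0$ proves Theorem~\ref{thm3}. If instead we square, integrate in $t_0$ and let $\ve\to0$, we get
\[
\|u\|_{L^2(\D)}\le e^{C\lambda}b+\frac{C\varpi(\lambda)}\lambda\|u\|_{H^1(\D)},\qquad\lambda\ge\lambda_0.
\]
If $b=0$ we let $\lambda\to\infty$. Otherwise Lemma~\ref{opt} gives Theorem~\ref{thm2}. Theorem~\ref{thm1} is an instance of case (a), and the dependence of its constant was recorded in Section~\ref{casea}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We use Bessel solutions, as in John's example~\cite{John}. By scaling we may take $R=1$. For $\delta<1/7$ the set $\D^\delta$ contains $\D'=\{|t|<1/8,\ |x|<1.25\}$. Let $Y_k$ be a normalized spherical harmonic of large degree $k$. With $r=|x|$, put
\begin{gather*}
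\nu=k+\tfrac n2-1,\qquad\sigma=(\nu^2-\tfrac14)^{1/2}/1.2,\qquad\phi(r)=\sqrt r\,J_\nu(\sigma r),\\
u_k=e^{i\sigma t}\,r^{(1-n)/2}\phi(r)\,Y_k(x/r).
\end{gather*}
Then $Pu_k=0$ on $\R^{1+n}$, and $\phi''=-U\phi$ with $U=\sigma^2(1-(1.2/r)^2)$.

On $(0,1.2)$ the function $\phi$ is positive and increasing, and $\phi''\ge c\sigma^2\phi$ on $(0,1.15)$. Hence $\phi(1.1)\le2e^{-c\sigma}\phi(1.15)$. On $(1.2,\infty)$ the function $\phi^2+\phi'^2/U$ is nonincreasing. So by the Caccioppoli inequality, for $r\ge1.25$,
\[
\phi(r)^2\le C\int_{1.22}^{1.24}(\phi^2+\sigma^{-2}\phi'^2)\le C\int_{1.2}^{1.25}\phi^2.
\]
With $I=\int_0^{1.25}\phi^2$, these bounds give $\int_0^{1.1}\phi^2\le Ce^{-c\sigma}I$ and $\int_0^2\phi^2\le CI$. The Caccioppoli inequality for $\Delta+\sigma^2$ now yields
\[
\|u_k\|_{H^1(\C)}\le C\sigma e^{-c\sigma}\|u_k\|_{L^2(\D')},\qquad\|u_k\|_{H^1(\D)}\le C\sigma\|u_k\|_{L^2(\D')}.
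\]
The first bound shows that $L(u_k)\ge c\sigma$ for large $k$, and the second then proves the claim.
\end{proof}

\appendix
\section{Some lemmata}\label{app}

The first lemma is the usual local energy inequality. It follows by multiplying the equation by $\p_t\bar\phi$ times a cutoff function of $t+d(x)$, using $|\nabla d|\le1$.

\begin{lem}\label{std}
Let $0<\sigma\le T$, and let $\phi\in H^2(\D_\sigma^+)$. For $0\le t<\sigma$,
\[
\|(\phi,\p_t\phi)(t)\|_{H^1\times L^2(M_{\sigma-t})}\le C\big(\|(\phi,\p_t\phi)(0)\|_{H^1\times L^2(M_\sigma)}+\|P\phi\|_{L^2(\D_\sigma^+)}\big),
\]
where $C$ depends only on $T$ and $\|q\|_{L^\infty}$.
\end{lem}

For the next lemma see~\cite[Chapters 4 and 13]{Zw}. The matrix form of the sharp G\aa rding inequality is due to Lax and Nirenberg~\cite{LN}. For compactly supported symbols it also follows by comparing $\Op$ with the anti-Wick quantization.

\begin{lem}\label{semi}
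Let $b$ and $S$ range over bounded subsets of $C_0^\infty(\R^{2n-2})$, and let $|\p^\gamma a|\le C_\gamma(1+|\eta|)^2$ for all $\gamma$. The following hold uniformly, with remainders measured as operators on $L^2(\R^{n-1})$.
\begin{enumerate}
\item[(i)] $\|\Op(b)\|\le\sup|b|+O(h)$, and $\Op(b)$ is self-adjoint if $b$ is real.
\item[(ii)] $\Op(b)\Op(a)=\Op\big(ab+\frac h{2i}\{b,a\}+h^2c\big)+O(h^\infty)$, where $c$ is bounded in $C_0^\infty$ and supported in $\supp a\cap\supp b$. The same holds for $\Op(a)\Op(b)$, with $\{a,b\}$ in place of $\{b,a\}$.
\item[(iii)] If $S$ takes values in the nonpositive Hermitian matrices, then $\langle\Op(S)f,f\rangle\le Ch\|f\|^2$.
\end{enumerate}
\end{lem}

The last lemma is a variant of~\cite[Lemma A.3]{LL}.

\begin{lem}\label{opt}
Let $b,c>0$, $0\le a\le c$ and $C\ge1$. Suppose that $a\le e^{C\lambda}b+Cc\,\varpi(\lambda)/\lambda$ for all $\lambda\ge\lambda_0\ge3$, where $\varpi=1$ or $\varpi=\log$. Then, with $L=\log(1+c/b)$, we have $a\le C'c\,\varpi(2+L)/L$, where $C'$ depends only on $C$ and $\lambda_0$.
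\end{lem}

\begin{proof}
If $L\le2C\lambda_0$, use $a\le c$. Otherwise take $\lambda=L/(2C)$ and note that $e^{C\lambda}b=c/(2\sinh(L/2))\le c/L$.
\end{proof}

\end{document}
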